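\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}

\begin{document}

\begin{center}
{\LARGE\bf Exact Regge spectrum of solitons\\[2mm] over a single vacuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The squared masses of radially excited mesons grow almost linearly
with the radial number. Afonin and Katanaeva obtained this law from a
classical four-dimensional Lagrangian, at the price of placing every
level in a different vacuum. We show that one vacuum is enough. We
construct a Lorentz-invariant polynomial Lagrangian with four real
scalar fields and find all its stationary spherical solitons with
given non-zero charges $Q_1$, $Q_2$. They are labelled by two coprime
integers that count radial nodes. For massless constituents their
spectrum is exactly $M^2=4\pi\mu^2(n_1Q_1+n_2Q_2)$, which contains
infinite radial trajectories with any prescribed positive slope and
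intercept. The mass formula is also found for arbitrary constituent
masses. The ground state is the absolute minimum of the energy at
fixed charges. Every excited state minimizes the energy among
spherical fields with the same charges between the nodes. With two
spinor fields added, the model has exact solutions of every integer
spin, with the cluster spectrum $M^2=a(k+l+b)$. All results are
classical.
\end{abstract}

\section{Introduction}

Light mesons with the same quantum numbers form towers whose masses
are well described by
\begin{equation}
\label{regge}
M_k^2=a(k+b),\qquad k=0,1,2,\dots.
\end{equation}
The slope is nearly the same in all channels. Recent fits also confirm
that the orbital momentum $l$ enters mostly through the sum $k+l$, so
that the resonances gather into clusters~\cite{AT}.

A relativistic string has a linear spin trajectory already as a
classical object~\cite{nambu}, but it yields~\eqref{regge} only after
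quantization. The soft-wall model obtains~\eqref{regge} from a fifth
dimension~\cite{KKSS}, and light-front holography from a related
bound-state wave equation~\cite{LF}. Afonin and Katanaeva~\cite{AK}
asked for an ordinary four-dimensional field theory in
which~\eqref{regge} holds classically. Their solution was a scalar
potential periodic in $\varphi^2$. It has infinitely many degenerate
minima, and small oscillations about the $k$-th one have the mass
$M_k$. Vector mesons were included by the Higgs mechanism.

In that construction a given vacuum carries just one scalar and one
vector mass. Moreover, the vacuum cannot change in a process of finite
energy $E$. Indeed, $\|\varphi(t)-\varphi(0)\|_{L^2}\le\sqrt{2E}\,|t|$,
whereas two fields with different limits at infinity differ by a
function that is not square integrable. The members of the tower thus
belong to disjoint sectors of the theory. The observed resonances are
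all excitations of one vacuum.

Finitely many fields with second-order equations have only finitely
many masses of small oscillations over a given vacuum, so it is
natural to look for the tower among solitons. Some approximate results
point in this direction. Diakonov and Petrov~\cite{DP} found
$M^2\propto J$ at large spin for rotating pion fields, which radiate
and solve the field equations only approximately. Levin and
Rubakov~\cite{LR} found $M^2\propto Q$ at large charge for the ground
state of a Q-ball~\cite{FLS,coleman} held together by a massless
field. Their estimate can be repeated for wave functions with nodes,
but at fixed charge it fails for large $k$, when the frequency reaches
the vacuum mass of the charged field. Radially excited Q-balls have
been studied numerically~\cite{VW,MS} and, at fixed charge, by
analytic approximations~\cite{AHRV}. We know of no earlier
four-dimensional theory whose solitons of fixed charge
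obey~\eqref{regge} exactly for all $k$.

In the present paper we construct such a theory. Its Lagrangian is
polynomial and quadratic in derivatives, and its energy density is
non-negative. All levels of the tower are smooth solutions of finite
energy which approach the same vacuum and carry the same $U(1)$
charges. We classify these solutions, compute their masses for
arbitrary constituent masses, and prove sharp energy bounds that they
saturate. A spinor extension gives all integer spins with finitely
many fields, while in~\cite{AK} each spin needs a field and a mass
term of its own.

The mechanism has a simple mechanical picture. A change of variables
turns the radial field equation into the equation of a plane
anisotropic oscillator. A soliton corresponds to a Lissajous curve
that leaves the origin and comes back to it. This forces the two
frequencies to be commensurate, and the numbers of half-periods become
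the radial numbers. The tools are classical: the Emden--Fowler
substitution~\cite{fowler} and the Levi-Civita map. The latter is
known to relate sextic oscillators to quadratically perturbed Kepler
problems~\cite{GL}.

Sect.~2 defines the scalar model and solves it. Spin is introduced in
Sect.~3, and the energy bounds are proved in Sect.~4. In Sect.~5 we
compare the model with other approaches and describe its limitations.
We conclude in Sect.~6. The two lowest solutions are written in
elementary functions in the Appendix.

\section{Scalar theory with a tower of solitons}

Let $\varphi$ be a dimensionless complex scalar field and
$\theta_1,\theta_2$ two real phases. We write $\varphi^2=X_1+iX_2$ and
take
\begin{equation}
\label{lag}
\mathcal L=\frac{\mu^2}{\pi}\,\partial_\nu\varphi\,\partial^\nu\varphi^*
+\frac12\sum_{j=1}^2h_j
\left(\partial_\nu\theta_j\partial^\nu\theta_j-m_j^2\right),
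\qquad
h_j=\frac{\mu^2}{2\pi}|\varphi|^2X_j^2 .
\end{equation}
Here $\mu>0$ sets the mass scale, and $m_j\ge0$ will play the role of
constituent masses. The shifts of $\theta_j$ give two conserved
charges. These charges and the energy are
\begin{gather}
\label{charge}
Q_j=\int h_j\dot\theta_j\,d^3x,\\
\label{energy}
E=\int\Big[\frac{\mu^2}{\pi}\left(|\dot\varphi|^2+|\nabla\varphi|^2\right)
+\frac12\sum_jh_j\big(\dot\theta_j^2+|\nabla\theta_j|^2+m_j^2\big)\Big]d^3x .
\end{gather}
All fields below approach the vacuum $\varphi=0$ at spatial infinity.
There $h_j=0$, so charge can reside only where $\varphi$ is excited.
We fix two non-zero charges. The symmetries $\theta_j\to-\theta_j$
allow us to take $Q_1,Q_2>0$.

By a soliton we mean a smooth solution of finite energy with these
charges and of the form
\begin{equation}
\label{ansatz}
\varphi=\varphi(r),\qquad \theta_j=\omega_jt+\vartheta_j(r).
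\end{equation}
Then $\omega_j>0$. The equation for $\theta_j$ is
$(r^2h_j\vartheta_j')'=0$, and regularity at the origin gives
$h_j\vartheta_j'=0$. The non-negative polynomial $h_j$ has zero
gradient wherever it vanishes. Hence $\vartheta_j$ drops out of the
equation for $\varphi$, which becomes
\begin{equation}
\label{eom}
-\varphi''-\frac2r\varphi'
=\frac14\varphi\left(\kappa_1X_1^2+\kappa_2X_2^2\right)
+\frac12|\varphi|^2\varphi^*\left(\kappa_1X_1+i\kappa_2X_2\right),
\end{equation}
with $\kappa_j=\omega_j^2-m_j^2$.

We introduce a new field and a new radial coordinate,
\begin{equation}
\label{map}
W=W_1+iW_2=r\varphi^2,\qquad s(r)=\int_0^r|\varphi|^2d\rho,
\qquad L=s(\infty).
\end{equation}
For any radial field of finite energy the Cauchy--Schwarz inequality
gives
$$
|W|=r\Big|\int_r^\infty\varphi'd\rho\Big|^2
\le\int_r^\infty\rho^2|\varphi'|^2d\rho\longrightarrow0,
\qquad r\to\infty .
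$$
The last term in the identity
\begin{equation}
\label{hardy}
4r^2|\varphi'|^2=|\varphi|^2+|\varphi+2r\varphi'|^2
-2\left(r|\varphi|^2\right)'
\end{equation}
therefore integrates to zero. It follows that $L<\infty$ and
$W(0)=W(L)=0$. If $\varphi$ has no zeros, then
$W_s\equiv dW/ds=(\varphi+2r\varphi')/\varphi^*$, and after the
angular integration we have
\begin{equation}
\label{reduce}
\frac{\mu^2}{\pi}\int|\nabla\varphi|^2d^3x
=\mu^2L+\mu^2\int_0^L|W_s|^2ds,
\qquad h_j\,d^3x=2\mu^2W_j^2\,ds .
\end{equation}
No field equation has been used in~\eqref{reduce}.

Let us now solve~\eqref{eom}. Put $y=\sqrt r\,\varphi$ and
$\tau=\ln r$, so that $W=y^2$ and $ds=|y|^2d\tau$. With
$U=\kappa_1W_1^2+\kappa_2W_2^2$, the equation takes the autonomous form
\begin{equation}
\label{auto}
y_{\tau\tau}=\frac14(1-U)y
-\frac12|y|^2y^*(\kappa_1W_1+i\kappa_2W_2)
=\frac14\frac{\partial}{\partial y^*}\left[|y|^2(1-U)\right].
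\end{equation}
It conserves $|y_\tau|^2-\frac14|y|^2(1-U)$. For a field regular at
the origin both $y$ and $y_\tau$ vanish as $\tau\to-\infty$, so
\begin{equation}
\label{first}
|y_\tau|^2=\frac14|y|^2(1-U).
\end{equation}
A zero of $y$ at finite $\tau$ would imply $y_\tau=0$ there and hence
$y\equiv0$. Likewise, $\varphi(0)=0$ implies $\varphi\equiv0$ by
uniqueness of the regular solution of~\eqref{eom}. Thus $\varphi$ has
no zeros. Differentiating $W_s=2y_\tau/y^*$ and using~\eqref{auto}
and~\eqref{first}, we get
\begin{equation}
\label{osc}
W_{ss}=\frac{2\left(y^*y_{\tau\tau}-|y_\tau|^2\right)}{|y|^2\,y^{*2}}
=-\kappa_1W_1-i\kappa_2W_2 .
\end{equation}
The nonlinear problem has become a pair of free oscillators. The
initial data are $W(0)=0$ and
\begin{equation}
\label{init}
W_s(0)=\frac{\varphi(0)}{\varphi^*(0)}\equiv c_1+ic_2,
\qquad c_1^2+c_2^2=1 .
\end{equation}

Neither $W_j$ vanishes identically, since $Q_j\neq0$. Both must
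return to zero at $s=L$, which is possible only for
$\kappa_j=p_j^2>0$ with
\begin{equation}
\label{sol}
W_j=\frac{c_j}{p_j}\sin p_js,\qquad p_j=\frac{\pi n_j}{L},
\qquad n_j=1,2,\dots.
\end{equation}
Since $\varphi$ has no zeros, $W_1$ and $W_2$ cannot vanish together
inside $(0,L)$. This means that $n_1$ and $n_2$ are coprime. The
component $X_j$ has $n_j-1$ radial nodes. In particular the zeros of
$h_j(r)$ are isolated, and $\vartheta_j$ is constant.

From~\eqref{charge} and~\eqref{reduce} we find
\begin{equation}
\label{cj}
Q_j=\omega_jI_j,\qquad
I_j\equiv\int h_j\,d^3x=\frac{\mu^2Lc_j^2}{p_j^2},\qquad
\omega_j=\sqrt{m_j^2+p_j^2}.
\end{equation}
This determines $c_j^2$, and the condition $c_1^2+c_2^2=1$ turns into
an equation for $L$,
\begin{equation}
\label{length}
\mu^2=\sum_j\frac{\pi^2n_j^2Q_j}{L^2\sqrt{m_j^2L^2+\pi^2n_j^2}} .
\end{equation}
The right-hand side decreases strictly from infinity to zero, so there
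is exactly one root. By~\eqref{reduce} and~\eqref{sol}, the gradient
energy is $\frac32\mu^2L$. The rest of~\eqref{energy} equals
$$
\frac12\sum_jI_j\left(2\omega_j^2-p_j^2\right)
=\sum_j\omega_jQ_j-\frac12\mu^2L .
$$
The total is $\mu^2L+\sum_j\omega_jQ_j$, and~\eqref{length} is just
the condition for the minimum of this expression in $L$. The mass of
the soliton is therefore
\begin{equation}
\label{mass}
M_{n_1n_2}=\min_{L>0}\Bigg[\mu^2L
+\sum_jQ_j\sqrt{m_j^2+\frac{\pi^2n_j^2}{L^2}}\;\Bigg].
\end{equation}

It remains to show that every coprime pair occurs. Given $(n_1,n_2)$,
define $L$ by~\eqref{length} and $\omega_j$, $c_j$ by~\eqref{cj}.
Choose any $\varphi(0)\ne0$ obeying~\eqref{init}. With $F(\varphi)$
denoting the right-hand side of~\eqref{eom}, iteration of
$$
\varphi(r)=\varphi(0)-\int_0^r\rho\left(1-\frac\rho r\right)
F(\varphi(\rho))\,d\rho
$$
gives a unique regular solution near the origin, smooth by elliptic
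regularity. As $U\ge0$, Eq.~\eqref{first} gives $|y_\tau|\le|y|/2$, so
the solution extends to all $r$. It has no zeros and
satisfies~\eqref{sol}, whence $s(r)<L$. If $s$ had a limit smaller
than $L$, then by coprimality $ds/d\tau=|W|$ would have a positive
limit, which is impossible. Hence $s\to L$ and $r|\varphi|^2\to0$.
Eqs.~\eqref{hardy} and~\eqref{reduce} then show that the energy is
finite and the charges are the prescribed ones.

The solution is given by one quadrature,
\begin{equation}
\label{profile}
\varphi^2=\frac{W(s)}{r},\qquad
\ln\frac r{r_0}=\int_{L/2}^s\frac{ds'}{|W(s')|},
\end{equation}
where the size $r_0$ replaces the free parameter $|\varphi(0)|$. Near
the end point $|W|=(L-s)\left[1+O\left((L-s)^2\right)\right]$. Thus
$r(L-s)$ has a positive limit, and
\begin{equation}
\label{tail}
|\varphi|\sim\frac Cr,\qquad C>0,\qquad r\to\infty .
\end{equation}

We have proved the following. {\it For any $Q_j>0$ and $m_j\ge0$, the
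solitons of the theory~\eqref{lag} are labelled by the pairs of
coprime positive integers $(n_1,n_2)$ and have the
masses~\eqref{mass}. For each pair the soliton is unique up to its
size, constant shifts of $\theta_j$, and the discrete symmetries
generated by $\varphi\to i\varphi$ and $\varphi\to\varphi^*$.}

For $m_1=m_2=0$ the minimum in~\eqref{mass} is elementary,
\begin{equation}
\label{main}
M^2_{n_1n_2}=4\pi\mu^2\left(n_1Q_1+n_2Q_2\right).
\end{equation}
The solitons with a nodeless second component have $n_2=1$ and
$n_1=k+1$, where $k$ is the number of nodes of $X_1$. For $Q_1=1$
their spectrum is $M_k^2=4\pi\mu^2(k+b)$ with $b=1+Q_2$. This is the
mass formula of~\cite{AK}, now realized over one vacuum. More
generally, for a fixed positive integer $q$ the coprime pairs
\begin{equation}
\label{traj}
(n_1,n_2)=(qk+1,\,q),\qquad k=0,1,2,\dots,
\end{equation}
obey~\eqref{regge} with
\begin{equation}
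\label{ab}
a=4\pi\mu^2qQ_1,\qquad b=\frac1q+\frac{Q_2}{Q_1}.
\end{equation}
Any $a>0$ and $b>0$ can be obtained by choosing $q>1/b$. If unit
charges are preferred, a rescaling of $\theta_j$ moves the numbers
$Q_j$ into the couplings of~\eqref{lag}. For $Q_1=Q_2$ the entire set
of masses~\eqref{main} is a single trajectory with $b=2$.

\section{Vector and higher-spin mesons}

The solitons of Sect.~2 have spin zero. We now add two Dirac fields
$\psi_1$, $\psi_2$, which carry the spins of a quark and an antiquark.
As in soliton bag models~\cite{FL}, they are treated as classical wave
functions with $\int\psi_f^\dagger\psi_f\,d^3x=1$. We set $m_1=m_2=0$
and supplement~\eqref{lag} by
\begin{gather}
\label{lagq}
\mathcal L_q=\sum_{f=1}^2\bar\psi_f\left(i\gamma^\nu\partial_\nu
+\sigma^{\nu\rho}\,v_{f\nu}\,\partial_\rho\ln|\varphi|\right)\psi_f,\\
\label{vf}
v_{1\nu}=\frac{\partial_\nu\theta_1+\frac32\partial_\nu\theta_2}
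{\sqrt{\partial_\rho\theta_2\partial^\rho\theta_2}},\qquad
v_{2\nu}=\frac{2\,\partial_\nu\theta_2}
{\sqrt{\partial_\rho\theta_2\partial^\rho\theta_2}},
\end{gather}
where $\sigma^{\nu\rho}=\frac i2[\gamma^\nu,\gamma^\rho]$. This local
Lorentz-invariant interaction is defined where $\varphi\ne0$ and
$\partial_\nu\theta_2$ is timelike. Every soliton satisfies both
conditions in all of space. A tensor coupling of this type is familiar
from the Dirac oscillator~\cite{DO}, and we count its zero modes by
the method of Aharonov and Casher~\cite{AC}.

On a soliton $\omega_1/\omega_2=n_1/n_2$, so that
$v_{f\nu}=(g_f,\vec0)$ with
$$
g_1=\frac{n_1}{n_2}+\frac32,\qquad g_2=2 .
$$
We omit the label $f$ for a while. The static Dirac equation reads
$\vec\gamma\cdot(\nabla-g\gamma^0\nabla\ln|\varphi|)\psi=0$. For the
upper and lower components $\chi$, $\eta$ in the standard
representation it splits into
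\begin{equation}
\label{zero}
\vec\sigma\cdot\nabla\left(|\varphi|^{-g}\chi\right)=0,\qquad
\vec\sigma\cdot\nabla\left(|\varphi|^{g}\eta\right)=0 .
\end{equation}
Both expressions in brackets are harmonic. For a normalizable mode the
second one is also square integrable, because $\varphi$ is bounded.
Hence $\eta=0$.

The first expression can be expanded in homogeneous harmonic
polynomials of degrees $l$. They are orthogonal on spheres, and each
is annihilated by $\vec\sigma\cdot\nabla$. Let $\vec\ell$ be the
orbital momentum operator. The identity
$(\vec\sigma\cdot\vec x)(\vec\sigma\cdot\nabla)
=r\partial_r-\vec\sigma\cdot\vec\ell$
shows that the allowed polynomials of degree $l$ are those with
$\vec\sigma\cdot\vec\ell=l$. They form one multiplet of total angular
momentum $l+\frac12$. By~\eqref{tail}, the norm converges if and only
if $l<g-\frac32$. Thus $\psi_2$ has only the doublet with $l=0$, while
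$\psi_1$ has one multiplet for each
\begin{equation}
\label{lmax}
0\le l<\frac{n_1}{n_2}.
\end{equation}

Let us take the normalized modes
\begin{equation}
\label{modes}
\chi_1\propto|\varphi|^{g_1}(x_1+ix_2)^l\binom10,\qquad
\chi_2\propto|\varphi|^{2}\binom10
\quad\text{or}\quad|\varphi|^{2}\binom01,
\end{equation}
and check that they leave the scalar equations unchanged. Put
$\Sigma^{\nu\rho}=\bar\psi\sigma^{\nu\rho}\psi$. Since $\eta=0$, we
have $\Sigma^{0a}=0$ and $\Sigma^{ab}=\varepsilon^{abc}S^c$, where
$\vec S=\chi^\dagger\vec\sigma\chi$ and $a,b,c$ are spatial indices.
The variation of~\eqref{lagq} in $\varphi$ contains the factor
$v_\nu\Sigma^{\nu\rho}=g\Sigma^{0\rho}=0$. In the variation in
$\theta_j$ only the spatial components $\delta v_a$ contribute, and
they are combinations of $\partial_a\delta\theta_j$ with constant
coefficients. The resulting source is proportional to
$$
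\nabla\cdot\big(\nabla\ln|\varphi|\times\vec S\,\big).
$$
For the modes~\eqref{modes}, $\vec S=\pm\chi^\dagger\chi\,\vec e_3$ is
axially symmetric. The vector product is then azimuthal and axially
symmetric, and its divergence vanishes. So the soliton together
with~\eqref{modes} is an exact solution of the coupled equations.

Next we compute the conserved quantities. The derivatives of
$\mathcal L_q$ with respect to $\dot\varphi$ and $\dot\theta_j$ vanish
on this solution, since $\Sigma^{0a}=0$ and $\nabla\theta_j=0$. Also
$\dot\psi_f=0$, and $\mathcal L_q=0$ by the Dirac equation. The
Noether charges and the energy thus keep their values from Sect.~2.
The scalar fields are spherically symmetric and carry no angular
momentum. The spinors are eigenfunctions of $\ell_3+\frac12\sigma_3$,
so $\vec J=(l+\frac12\pm\frac12)\,\vec e_3$.

Consider the trajectory~\eqref{traj} and denote its level by $N$.
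Condition~\eqref{lmax} becomes $l<N+1/q$, that is, $l\le N$. At fixed
$l$ the states are numbered by $k=N-l$. {\it Hence, for all integers
$k,l\ge0$, the theory $\mathcal L+\mathcal L_q$ has exact solutions
with the charges $Q_1,Q_2$, the spins $J=l$ and $J=l+1$, and the
masses}
\begin{equation}
\label{cluster}
M^2=a(k+l+b),
\end{equation}
{\it where $a$ and $b$ are given by~\eqref{ab}.}

If the antiquark field is assigned negative intrinsic parity, the
states with $l=0$ form a pseudoscalar and a vector tower. The radial
slope is the same for all spins because the zero modes cost no energy.
In~\cite{AK} this property requires a separate relation between
couplings in each channel. The equality of the radial and orbital
slopes in~\eqref{cluster}, on the other hand, is an input. It comes
from the unit coefficient of $\partial_\nu\theta_1$ in~\eqref{vf}.

\section{Energy bounds}

We return to the scalar theory~\eqref{lag} with arbitrary $m_j$. Take
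any smooth field configuration of finite energy with the charges
$Q_1,Q_2$. It need not be stationary or spherical. Define a length
$\Lambda>0$ by
$$
\int|\varphi|^6d^3x=\frac{2\Lambda^3}{\pi},
\qquad\text{so that}\qquad I_1+I_2=\frac{\mu^2\Lambda^3}{\pi^2}.
$$
The sharp Sobolev inequality of Aubin and Talenti~\cite{sobolev}
states that a function on $\mathbb R^3$ vanishing at infinity obeys
$\int|\nabla f|^2\ge3(\pi/2)^{4/3}\left(\int f^6\right)^{1/3}$.
Applied to $f=|\varphi|$, it gives
\begin{equation}
\label{sob}
\frac{\mu^2}{\pi}\int|\nabla\varphi|^2d^3x\ge\frac32\mu^2\Lambda
=\mu^2\Lambda+\frac{\pi^2}{2\Lambda^2}(I_1+I_2).
\end{equation}
By the Cauchy--Schwarz inequality,
$\int h_j\dot\theta_j^2\,d^3x\ge Q_j^2/I_j$. Dropping the terms with
$\dot\varphi$ and $\nabla\theta_j$ in~\eqref{energy}, we obtain
\begin{align}
E&\ge\mu^2\Lambda+\sum_j\left[\frac{Q_j^2}{2I_j}
+\frac{I_j}{2}\left(m_j^2+\frac{\pi^2}{\Lambda^2}\right)\right]\notag\\
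\label{bound}
&\ge\mu^2\Lambda+\sum_jQ_j\sqrt{m_j^2+\frac{\pi^2}{\Lambda^2}}
\;\ge\;M_{11}.
\end{align}
{\it The nodeless soliton is thus an absolute minimum of the energy at
fixed charges.} For massless constituents this is a bound of the
Bogomolny type for the square of the energy,
$E^2\ge4\pi\mu^2(Q_1+Q_2)$.

The excited solitons obey a similar bound in the spherical sector. The
nodes of $X_j$ divide space into $n_j$ shells, counting the central
ball and the exterior. By~\eqref{reduce} and~\eqref{sol}, each shell
contains the charge $Q_j/n_j$. Such shell charges are conserved in any
smooth spherical evolution as long as the nodes stay simple. Indeed, if
$R(t)$ is a node of $X_j$, current conservation gives
$$
\frac d{dt}\int_{r<R(t)}h_j\dot\theta_j\,d^3x
=4\pi R^2h_j\big(\theta_j'+\dot R\,\dot\theta_j\big)\Big|_{r=R}=0 .
$$

Consider then any smooth spherical configuration of finite energy in
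which, for each $j$, the component $X_j$ vanishes on $n_j-1$ spheres
that divide $Q_j$ into equal parts. We apply~\eqref{reduce} to it at a
fixed time.\footnote{If $\varphi$ has zeros, the first relation
in~\eqref{reduce} holds with ``$\ge$'', which suffices. From
$W'=\varphi(\varphi+2r\varphi')$ we get
$|\Delta W|^2\le\Delta s\int|\varphi+2r\varphi'|^2dr$ on every radial
interval. So $W$ is a function of $s$, and the sums
$\sum|\Delta W|^2/\Delta s$ over partitions are bounded by
$\int_0^\infty|\varphi+2r\varphi'|^2dr$. By F.~Riesz's criterion, $W$
is absolutely continuous in $s$ and $\int|W_s|^2ds$ has the same
bound.} Let $L_{j\alpha}$ be the length of the $\alpha$-th shell in
the coordinate $s$, and $I_{j\alpha}$ the integral of $h_j$ over it.
Both are positive because the shell is charged, and
$\sum_\alpha L_{j\alpha}=L$. The function $W_j$ vanishes at both ends
of the shell, so Wirtinger's inequality yields
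$$
\mu^2\int_{\text{shell}}\left(\frac{dW_j}{ds}\right)^2ds
\ge\frac{\pi^2\mu^2}{L_{j\alpha}^2}\int_{\text{shell}}W_j^2\,ds
=\frac{\pi^2}{2L_{j\alpha}^2}\,I_{j\alpha}.
$$
Repeating the steps of~\eqref{bound} in every shell, we find
\begin{align}
E&\ge\mu^2L+\sum_j\frac{Q_j}{n_j}\sum_{\alpha=1}^{n_j}
\sqrt{m_j^2+\frac{\pi^2}{L_{j\alpha}^2}}\notag\\
\label{bound2}
&\ge\mu^2L+\sum_jQ_j\sqrt{m_j^2+\frac{\pi^2n_j^2}{L^2}}
\;\ge\;M_{n_1n_2}.
\end{align}
The second inequality is Jensen's for the convex function
$x\mapsto\sqrt{m_j^2+\pi^2/x^2}$. {\it Hence every excited soliton
minimizes the energy among spherical configurations with the same
shell charges.} This is the usual energy criterion of stability,
restricted to the spherical sector. Radially excited Q-balls in
ordinary potentials are, by contrast, unstable~\cite{AHRV}.

\section{Discussions}

Formula~\eqref{mass} is the energy of a string of tension $\mu^2$ and
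length $L$ with $Q_j$ quanta in its $n_j$-th mode. It is also the
energy of stationary states of the MIT bag in one space
dimension~\cite{MIT}. The map~\eqref{map} shows that this system is
contained exactly in the stationary spherical sector of a
four-dimensional field theory. There is no flux tube in space. The
string length is the integral $\int|\varphi|^2dr$, and the tension
comes from the first term on the right of~\eqref{hardy}.
Ref.~\cite{AK} left open how excited mesons are related to the
classical solutions that accompany them. In our model the two
coincide.

The finite masses $m_j$ connect light and heavy-light mesons. Take
$Q_1=Q_2=1$, $m_1=0$ and $(n_1,n_2)=(k+1,1)$. We use
$m_2\le\sqrt{m_2^2+p^2}\le m_2+p^2/(2m_2)$ in~\eqref{mass}, with
$L^2=\pi(k+1)/\mu^2$ for the upper bound. The result is
\begin{equation}
\label{heavy}
0\le M_k-m_2-\sqrt{4\pi\mu^2(k+1)}\le\frac{\pi\mu^2}{2m_2(k+1)} .
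\end{equation}
For a heavy constituent, $(M_k-m_2)^2$ is thus linear in $k$ with the
same slope as for light mesons. A law of this form was proposed on
phenomenological grounds in~\cite{AP}.

Let us make precise in what sense the levels share one vacuum. They
differ in their shell charges, much as the states of a free string
differ in occupation numbers. They may also differ in the coefficient
of the $1/r$ tail, which is conserved by the $L^2$ argument of Sect.~1.
But changing this coefficient outside a large radius $R$ costs only an
energy $O(1/R)$. Solitons of different levels can therefore be placed
far apart in one configuration of finite energy, and no domain wall is
needed between them.

The model has several limitations. It is not derived from QCD: the
sextic functions $h_j$ are chosen to give the linear law, as is the
cosine in~\cite{AK}. It is not renormalizable, and we have not
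computed quantum corrections, which need not be small for $Q_j\sim1$.
The field $\varphi$ is massless, and the size of a soliton is
arbitrary. The spectrum~\eqref{main} contains other states besides a
chosen trajectory~\eqref{traj}, and there may also be non-spherical
ones. The equations for $\theta_j$ degenerate at the zeros of $h_j$.
We have not studied their Cauchy problem or non-spherical
perturbations of the excited states. Finally, the spinor coupling is
singular in the vacuum and gives only the quark multiplets of angular
momentum $l+\frac12$. The bounds of Sect.~4 do not cover the spinor
sector.

\section{Conclusions and outlook}

The linear radial Regge law can hold exactly in a classical
four-dimensional field theory over a single vacuum. In the
model~\eqref{lag} the radial excitations are solitons with fixed
charges, and the radial number counts their nodes. The stationary
spherical spectrum is given in full by~\eqref{mass}, which reduces to
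the linear formula~\eqref{main} for massless constituents. Each level
saturates a sharp energy bound. Two spinor fields extend the tower to
all integer spins with the degeneracy in $k+l$.

Several problems remain open. (i) The dynamics of non-spherical
perturbations, which would determine the widths of the excited states.
(ii) The first quantum correction and its effect on the size $r_0$.
(iii) A deformation that gives $\varphi$ a mass and keeps the spectrum
approximately linear. (iv) The inclusion of isospin and chiral
symmetry.

\section*{Appendix: The two lowest solitons}

We take $c_1,c_2>0$ and put $\beta=\pi s/L$. For $(n_1,n_2)=(1,1)$ we
have $|W|=(L/\pi)\sin\beta$. Eq.~\eqref{profile} gives
$r=r_0\tan(\beta/2)$ and
$$
\varphi^2=\frac{2L}{\pi}\,\frac{r_0\,(c_1+ic_2)}{r^2+r_0^2}.
$$
Here $|\varphi|$ is the Aubin--Talenti extremal function, in agreement
with the saturation of~\eqref{sob}.

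For $(n_1,n_2)=(2,1)$ we have
$W=(L/\pi)\sin\beta\,(c_1\cos\beta+ic_2)$. The integral
in~\eqref{profile} equals $-\operatorname{artanh}T$, where
$T=\cos\beta/\sqrt{c_1^2\cos^2\beta+c_2^2}$. Eliminating $\beta$, we
obtain
$$
\varphi^2=\frac{2L}{\pi}\,\frac{r_0\,c_2}{r^2+r_0^2}\;
\frac{c_1T+i\sqrt{1-c_1^2T^2}}{1-c_1^2T^2},
\qquad T=\frac{r_0^2-r^2}{r_0^2+r^2}.
$$
The component $X_1$ has its single node at $r=r_0$.

In both cases $L$ and $c_j$ follow from~\eqref{length}
and~\eqref{cj}. For massless constituents they are
$$
L=\frac{M}{2\mu^2},\qquad c_j^2=\frac{n_jQ_j}{n_1Q_1+n_2Q_2}.
$$

\end{document}
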